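\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\ZD}{Z^{\mathrm{1D}}}

\begin{document}
\title{Nematic order for polydisperse hard rods\\ by an elementary Peierls argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider hard rods on $\bbZ^2$ whose lengths range from $2$ to $N$. Ioffe,
Velenik and Zahradn\'ik proved that, for large $N$, this system passes from an
isotropic phase to orientationally ordered phases. We give a short proof of their
theorem which uses no cluster expansion and no renewal asymptotics. The main step
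compares the partition function of a region with that of its mirror image, by
covering the former with random translates of the latter and applying Shearer's
entropy inequality. Orientational order is obtained at every small fugacity $q$ as
soon as $N\geq 1/q$. The ordered states are extremal and translation invariant, and
their correlations decay exponentially.
\end{abstract}

\section{Introduction and results}

Onsager~\cite{On49} explained the nematic phase of liquid crystals by excluded
volume alone: long molecules obstruct one another less when they are parallel, so a
dense system gains entropy by aligning. On a lattice this mechanism needs the
molecules to be long enough. Dimers with pure hard-core interaction have no phase
transition~\cite{HeLi72,vdB99}, although they do align when a suitable attraction
is added~\cite{HeLi79,JaLi18}.

\medskip
Ioffe, Velenik and Zahradn\'ik~\cite{IVZ06} established orientational order without
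translational order in a purely hard-core lattice system, by allowing rods of all
lengths up to some large $N$. They rewrite the model as a perturbed Ising model
whose spins are the orientations. The two phases are exchanged by a symmetry, but
this symmetry moves the sites as well as the spins. It therefore cannot be applied
inside a contour, and the usual Peierls argument breaks down. To get around this,
they derive exponential asymptotics for one-dimensional partition functions by
complex analysis, expand the corrections into ``super-contours'', and apply
Pirogov--Sinai theory together with the Koteck\'y--Preiss cluster expansion.

Later proofs of nematic order for rods or rectangles of one fixed
size~\cite{DiGi13,He26a} also rest on Pirogov--Sinai theory and cluster expansions.
Reflection positivity handles certain related models~\cite{HaPe22,He26b}, but, as
noted in~\cite{IVZ06}, it does not cover the present one when $N<\infty$. The
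purpose of this note is to show that a direct Peierls argument suffices after all.

\bigskip
We recall the model. A $k$-rod is a set of $k$ consecutive sites in a row or a column
of $\bbZ^2$. The $1$-rods are called vacancies, and the words \emph{horizontal rod}
and \emph{vertical rod} refer to rods of length at least $2$. Fix $q>0$ and
$N\geq2$. A configuration $\omega$ in $V\subset\bbZ^2$ is a partition of $V$ into
rods of length at most $N$. If $V$ is finite and $N_k(\omega)$ denotes the number of
$k$-rods, then
\begin{equation}\label{eq:model}
\mu_{q,N,V}(\omega)\;\propto\;(2q)^{N_1(\omega)}\,q^{\sum_{k=2}^N N_k(\omega)} .
\end{equation}
We identify $\omega$ with its set of \emph{bonds}, the edges joining consecutive
sites of a rod. A \emph{Gibbs state} is a law on configurations in $\bbZ^2$ which
satisfies the DLR condition: for every finite $V$, given the rods not contained in
$V$, the set $V'\subset V$ which they leave uncovered is filled according to
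$\mu_{q,N,V'}$. This condition passes to weak limits, so Gibbs states exist by
compactness. Distances $d(\cdot,\cdot)$ are taken in the $\ell^1$ norm.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item For every $N\geq2$ and every $q\geq5$, the Gibbs state is unique, and hence
isotropic.
\item There is $q_*>0$ such that, for all $q\leq q_*$ and all $N\geq1/q$, there are
two distinct extremal Gibbs states $\mu^h$ and $\mu^v$, related by a rotation
through $\pi/2$, with
\begin{equation}\label{eq:order}
\mu^h(\,0\text{ belongs to a horizontal rod}\,)>1/2 .
\end{equation}
Both are translation invariant. Moreover, if the events $F$ and $G$ are determined
by the rods meeting a finite set $A$ and a set $B$ respectively, then
\begin{equation}\label{eq:mixing}
\bigl|\mu^h(F\cap G)-\mu^h(F)\mu^h(G)\bigr|
\leq 40\,q^{-2}\,|A|\,e^{-q^2d(A,B)/8}.
\end{equation}
\end{enumerate}
\end{thm}

This contains the main theorem of~\cite{IVZ06}, with the explicit values $q_0(N)=5$
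and $N_0(q)=\lceil1/q\rceil$, together with the absence of translational order. The
conditions imposed in~\cite{IVZ06} require $N$ to be at least of order
$q^{-1}\log(1/q)$. We do not revisit the two companion results of that paper, on the
case $N=\infty$ and on the selection of a phase by the shape of the box.

\medskip
The idea is the following. By symmetry, the partition function of the vertical phase
in a region $W$ equals that of the horizontal phase in the mirror image $\theta W$.
So we have to compare two regions of equal area in the \emph{same} phase. We cover
$W$ by translates of $\theta W$, stacked in random order, and paint each of them
with an independent sample of the horizontal phase. The visible patchwork is a trial
state in $W$. On average each site of $\theta W$ is used exactly once, so neither
energy nor entropy is lost in the bulk, and the length of the seams is of the order
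of the perimeter. This is Lemma~\ref{lem:mirror}, which takes the place of the
perturbation theory of~\cite{IVZ06}. It needs only upper and lower bounds on the
one-dimensional partition functions, and these take a few lines.

The colouring of vacancies and the reduction to one-dimensional partition functions
are taken from~\cite{IVZ06}. So is the plan of bounding a ratio of partition
functions by induction on the volume, which belongs to Pirogov--Sinai
theory~\cite{Za84}. The random covering is a discrete form of Matheron's dead leaves
model~\cite{Ma68}, and is also known as min-wise hashing~\cite{Br97}. The entropy
inequality is Shearer's~\cite{CGFS86}, in fractional form and with the chain rule
proof of Llewellyn and Radhakrishnan; see~\cite{MaTe10}. It has been applied to
covers by translates in ergodic theory~\cite{DFR15}, and to contour estimates of a
different kind in~\cite{PeSp20}. We are not aware of an earlier use of these
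ingredients to compare two phases as in Lemma~\ref{lem:mirror}. Uniqueness and mixing
are obtained by van den Berg's disagreement percolation~\cite{vdB93,vdB99}, a method
which has served to exclude translational order in related
models~\cite{HaPe22,He26b}. Apart from elementary facts about entropy and the
standard count of Peierls contours, everything we use is proved below.

\section{One-dimensional partition functions and the spin model}\label{sec:spin}

In Sections~\ref{sec:spin} and~\ref{sec:peierls} we assume that $q<1/e$ and
$N\geq1/q$. For a finite set $W\subset\bbZ^2$, we write $\partial W$ for the set of
edges with exactly one endpoint in $W$, and $W^\circ$ for the set of sites of $W$
whose four neighbours lie in $W$. Each site of $W\setminus W^\circ$ meets at least
one edge of $\partial W$, and hence at most three of $\partial W^\circ$. Therefore
\begin{equation}\label{eq:layer}
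|W\setminus W^\circ|\leq|\partial W|,\qquad |\partial W^\circ|\leq3|\partial W| .
\end{equation}

\subsection{Colours}
Give the colour $+$ to the sites of horizontal rods, the colour $-$ to the sites of
vertical rods, and an independent fair colour to each vacancy. By~\eqref{eq:model}, a
coloured configuration in $W$ has weight $q^{\#\text{rods}}$, vacancies included. Let
$\sigma\in\{+,-\}^W$ be the colouring. Its \emph{segments} are the maximal horizontal
runs of $+$ sites and the maximal vertical runs of $-$ sites. They partition $W$, and
given $\sigma$ they are cut into rods independently. Thus $\sigma$ has weight
$\prod_\Delta \ZD_{|\Delta|}$, where $\Delta$ runs over the segments and $\ZD_n$ is
the sum of $q^{\#\text{rods}}$ over the partitions of an interval of length $n$ into
rods of length at most $N$.

\subsection{Uniform bounds}
Let $z>0$ solve $q\sum_{k=1}^Nz^k=1$, and put $g_n=z^n\ZD_n$.

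\begin{lem}\label{lem:1D}
We have $z\leq1$, and $qz\leq g_n\leq e\,qz$ for all $n\geq1$.
\end{lem}

\begin{proof}
Since $qN\geq1$, we have $z\leq1$, and so $Nqz^{N+1}\leq q\sum_{k=1}^Nz^k=1$.
Multiplying the equation for $z$ by $1-z$ gives
\[
(1+q)z=1+qz^{N+1}\in[1,1+1/N].
\]
For $n\leq N$ every partition is allowed, so $\ZD_n=q(1+q)^{n-1}$. Hence
$g_n=qz\,((1+q)z)^{n-1}$ lies in $[qz,e\,qz]$. For $n>N$, removing the last rod gives
$g_n=\sum_{k=1}^Nqz^kg_{n-k}$. This is an average of $g_{n-N},\dots,g_{n-1}$, and the
bounds follow by induction.
\end{proof}

Define $J$ by $e^{-2J}=e\,qz$. The lemma says that
\begin{equation}\label{eq:gn}
g_n=e^{-2J-u(n)}\quad\text{with}\quad 0\leq u(n)\leq1,
\qquad\text{and}\qquad e^{-2J}\leq e\,q .
\end{equation}
In particular $J>0$, and $J\to\infty$ as $q\to0$, uniformly in $N\geq1/q$.

\subsection{The Hamiltonian}
Let $\sigma$ be a colouring of $W$. An edge with both endpoints in $W$ is
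\emph{broken} if their colours differ. Let $b(\sigma)$ be the number of broken edges,
and put
\[
U(\sigma)=\sum_\Delta u(|\Delta|),\qquad H(\sigma)=J\,b(\sigma)+U(\sigma).
\]
Let $\Omega^\pm_W$ be the set of colourings equal to $\pm$ on $W\setminus W^\circ$,
and let $Z^\pm_W=\sum_{\sigma\in\Omega^\pm_W}e^{-H(\sigma)}$. We write $\mu^+_W$ for
the coloured rod measure in $W$ conditioned on $\sigma\in\Omega_W^+$. Then
\begin{equation}\label{eq:spin}
\mu^+_W(\sigma)=e^{-H(\sigma)}/Z^+_W,\qquad\sigma\in\Omega^+_W .
\end{equation}
Indeed, the weight of $\sigma$ is $z^{-|W|}\prod_\Delta g_{|\Delta|}$. Each segment
is terminated by two edges collinear with it. For $\sigma\in\Omega^+_W$ these edges
are the broken edges and the horizontal edges of $\partial W$, each occurring once.
So twice the number of segments is $b(\sigma)$ plus a constant,
and~\eqref{eq:spin} follows from~\eqref{eq:gn}.

The Hamiltonian is translation invariant. It is also unchanged if we apply the
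reflection $\theta(x_1,x_2)=(x_2,x_1)$ and exchange the colours. Hence
\begin{equation}\label{eq:sym}
Z^-_W=Z^+_{\theta W}.
\end{equation}

We need one more property: cutting a region changes $U$ only by a surface term. Put
$U_x(\sigma)=u(|\Delta|)$ if $x$ is the first (leftmost or lowest) site of a segment
$\Delta$, and $U_x(\sigma)=0$ otherwise.

\begin{lem}\label{lem:cut}
For a colouring $\sigma$ of $W$ and $A\subset W$, the difference
$\bigl|U(\sigma|_A)-\sum_{x\in A}U_x(\sigma)\bigr|$ is at most the number of edges
between $A$ and $W\setminus A$.
\end{lem}

\begin{proof}
The numbers $U_x(\sigma|_A)$ and $U_x(\sigma)$ lie in $[0,1]$. They agree unless $x$
is the first site of a segment of $\sigma|_A$ which is not a segment of $\sigma$.
Such a segment is terminated by an edge from $A$ to $W\setminus A$, and each of these
edges terminates at most one segment of $\sigma|_A$.
\end{proof}

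\section{The Peierls argument}\label{sec:peierls}

\subsection{Droplets}
Connectivity always refers to nearest neighbours. Call a finite set \emph{full} if
its complement in $\bbZ^2$ is connected, and call a nonempty connected full set a
\emph{shape}. The edges dual to the boundary of a shape $D$ form a simple circuit.
Consequently, at most $\ell3^\ell$ shapes with $|\partial D|=\ell$ contain a given
site, and each has at most $\ell^2$ sites and diameter at most $\ell$. Moreover
$\ell\geq4$, and $\ell\geq6$ if $|D|\geq2$.

For $D\subset W^\circ$, let $E_D$ be the event that every edge of $\partial D$ has
colour $-$ at its endpoint in $D$ and colour $+$ at its other endpoint.

Let $W$ be full and $\sigma\in\Omega^+_W$, and extend $\sigma$ by $+$ outside $W$.
The set $\bbZ^2\setminus W^\circ$ is connected and has colour $+$. Let $O$ be the
cluster of $+$ sites containing it. The connected components of $\bbZ^2\setminus O$
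are the \emph{droplets} of $\sigma$. They are disjoint, non-adjacent subsets of
$W^\circ$, and they cover the $-$ sites. Every droplet is adjacent to $O$, so every
droplet $D$ is a shape. The maximality of $O$ shows that $E_D$ occurs.

The first lemma is the usual erasure of a contour. The second controls the ratio
which it leaves behind.

\begin{lem}\label{lem:erase}
For every finite $W$ and every $D\subset W^\circ$,
\[
\mu^+_W(E_D)\leq e^{-(J-4)|\partial D|}\,Z^-_D/Z^+_D .
\]
\end{lem}

\begin{lem}\label{lem:mirror}
Let $W$ be finite, and suppose that $\mu^+_{\theta W}(\sigma_y=-)\leq1/J$ for all
$y\in\theta W$. Then $Z^-_W\leq e^{37|\partial W|}\,Z^+_W$.
\end{lem}

Before proving them, we deduce the contour estimate. Put $\rho=e^{41-J}$, so that
$\rho\leq e^{42}\sqrt q$.

\begin{prop}\label{prop:peierls}
If $q$ is small enough and $N\geq1/q$, then the following holds for every full set
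$W$. For all disjoint, non-adjacent shapes $D_1,\dots,D_k\subset W^\circ$,
\begin{equation}\label{eq:peierls}
\mu^+_W(E_{D_1}\cap\dots\cap E_{D_k})\leq\prod_{i=1}^k\rho^{|\partial D_i|},
\end{equation}
and for all $x\in W$,
\begin{equation}\label{eq:minus}
\mu^+_W(\sigma_x=-)\leq1/J .
\end{equation}
\end{prop}

\begin{proof}
Take $q$ so small that $\sum_{\ell\geq4}\ell(3\rho)^\ell\leq1/J$. We use induction on
$|W|$, the empty set being trivial. Each $\theta D_i$ is full and has fewer sites
than $W$, so it satisfies~\eqref{eq:minus}. Lemma~\ref{lem:mirror} then gives
$Z^-_{D_i}\leq e^{37|\partial D_i|}Z^+_{D_i}$. For $D=\bigcup_iD_i$ we have
$E_D=\bigcap_iE_{D_i}$, $|\partial D|=\sum_i|\partial D_i|$ and
$Z^\pm_D=\prod_iZ^\pm_{D_i}$. So Lemma~\ref{lem:erase} yields~\eqref{eq:peierls}.
Finally, a $-$ site lies in a droplet, and hence
$\mu^+_W(\sigma_x=-)\leq\sum_{\ell\geq4}\ell3^\ell\rho^\ell\leq1/J$.
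\end{proof}

\subsection{Proof of Lemma~\ref{lem:erase}}
Write a colouring of $W$ as a pair $(\tau,\xi)$ of colourings of $D$ and of
$W\setminus D$. Lemma~\ref{lem:cut}, applied to both parts, gives
$|U(\tau,\xi)-U(\tau)-U(\xi)|\leq2|\partial D|$. Fix $\xi$ with colour $+$ on
$W\setminus W^\circ$ and at all sites adjacent to $D$. The event $E_D$ consists of
the pairs with such a $\xi$ and with $\tau\in\Omega^-_D$. We have
\begin{align*}
H(\tau,\xi)&\geq H(\tau)+H(\xi)+(J-2)|\partial D| &&\text{for }\tau\in\Omega^-_D,\\
H(\tau,\xi)&\leq H(\tau)+H(\xi)+2|\partial D| &&\text{for }\tau\in\Omega^+_D .
\end{align*}
Sum over $\tau$ and $\xi$. The first line bounds the weight of $E_D$ from above, and
the second bounds $Z^+_W$ from below. The factor $\sum_\xi e^{-H(\xi)}$ cancels in
the ratio. \qed

\subsection{Proof of Lemma~\ref{lem:mirror}}
Write $\Ent$ for Shannon entropy. By Jensen's inequality, every random element
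$\sigma$ of $\Omega^+_W$ satisfies
\begin{equation}\label{eq:var}
\log Z^+_W\geq\Ent(\sigma)-\bbE H(\sigma),
\end{equation}
with equality for the law~\eqref{eq:spin}. Put $V=\theta W$, and let $\tau$ be a
colouring with law $\mu^+_V$. In view of~\eqref{eq:sym}, we have to prove that
\begin{equation}\label{eq:goal}
\log Z^+_W\geq\Ent(\tau)-\bbE H(\tau)-37|\partial W| .
\end{equation}

\medskip\noindent
\textbf{A random partition.} Let $n=|W^\circ|=|V^\circ|$. Order the finite set
$T=\{x-y:x\in W^\circ,\ y\in V^\circ\}$ uniformly at random. For $x\in W^\circ$, let
$t(x)$ be the first $t\in T$ with $x\in V^\circ+t$. It is uniformly distributed on
the $n$-element set $x-V^\circ$. Define
\[
P_t=\{x\in W^\circ:t(x)=t\},\qquad A_t=P_t-t\subset V^\circ,\qquad
S=\sum_{t\in T}|\partial P_t| .
\]
The \emph{pieces} $P_t$ partition $W^\circ$. (If $n=0$, there are none and $S=0$.)
For every $y\in V^\circ$,
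\begin{equation}\label{eq:once}
\sum_{t\in T}\bbP(y\in A_t)=\sum_{x\in W^\circ}\bbP\bigl(t(x)=x-y\bigr)=1 .
\end{equation}
Let $\ve$ be one of the four unit vectors, and let $x,x+\ve\in W^\circ$. These two
sites lie in the same piece if the first element of
$(x-V^\circ)\cup(x+\ve-V^\circ)$ belongs to both sets. So they are separated with
probability at most $|V^\circ\triangle(V^\circ+\ve)|/n$. The numerator is the number
of edges of $\partial V^\circ$ parallel to $\ve$. Summing over $x$ and $\ve$, adding
the edges which leave $W^\circ$, and using~\eqref{eq:layer}, we get
\begin{equation}\label{eq:seams}
\bbE S\leq2|\partial V^\circ|+|\partial W^\circ|=3|\partial W^\circ|\leq9|\partial W| .
\end{equation}

\medskip\noindent
\textbf{The trial state.} Fix the order. Take independent copies $\tau^t$, $t\in T$,
of $\tau$, and define $\sigma\in\Omega^+_W$ by
\[
\sigma_{y+t}=\tau^t_y\quad(y\in A_t),\qquad
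\sigma_x=+\quad(x\in W\setminus W^\circ).
\]

\medskip\noindent
\textbf{Entropy.} For $y\in V^\circ$, let $\eta_y$ be the conditional entropy of
$\tau_y$ given the colours of all lexicographically earlier sites of $V^\circ$. By
the chain rule, $\Ent(\tau)=\sum_{y\in V^\circ}\eta_y$. Conditioning on fewer sites
can only increase entropy, so the chain rule also gives
\begin{equation}\label{eq:entropy}
\Ent(\sigma)=\sum_t\Ent(\tau|_{A_t})\geq\sum_t\sum_{y\in A_t}\eta_y .
\end{equation}

\medskip\noindent
\textbf{Energy.} Write $H(\tau)=\sum_{y\in V}H_y(\tau)$, where
\[
H_y(\tau)=U_y(\tau)+\tfrac J2\,\#\{\text{broken edges of $\tau$ at }y\}\geq0 .
\]
Since $\sigma|_{P_t}$ is a translate of $\tau^t|_{A_t}$, two applications of
Lemma~\ref{lem:cut} give
\[
\sum_{x\in P_t}U_x(\sigma)\leq U(\tau^t|_{A_t})+|\partial P_t|
\leq\sum_{y\in A_t}U_y(\tau^t)+2|\partial P_t| .
\]
The broken edges with both endpoints in $P_t$ are translates of broken edges of
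$\tau^t$ within $A_t$. Together with the terms $U_x(\sigma)$, $x\in P_t$, they
therefore contribute at most $\sum_{y\in A_t}H_y(\tau^t)+2|\partial P_t|$ to
$H(\sigma)$. Any other broken edge belongs to some $\partial P_t$. There are at most
$S$ such edges, and each is broken with probability at most $2/J$, because by
hypothesis each endpoint has colour $-$ with probability at most $1/J$. Their
expected cost is thus at most $2S$. Finally, the terms $U_x(\sigma)$ with
$x\in W\setminus W^\circ$ add up to at most $|\partial W|$. Altogether, for the fixed
order,
\begin{equation}\label{eq:energy}
\bbE H(\sigma)\leq\sum_t\sum_{y\in A_t}\bbE H_y(\tau)+4S+|\partial W| .
\end{equation}

\medskip
Insert~\eqref{eq:entropy} and~\eqref{eq:energy} into~\eqref{eq:var}, and then average
over the order. By~\eqref{eq:once} and~\eqref{eq:seams},
\[
\log Z^+_W\geq\sum_{y\in V^\circ}\bigl(\eta_y-\bbE H_y(\tau)\bigr)-37|\partial W| .
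\]
Since $H_y\geq0$ also for $y\in V\setminus V^\circ$, this implies~\eqref{eq:goal}.
\qed

\section{Proof of the main result}

\subsection{Orientational order}\label{ssec:order}
Let $q$ be small and $N\geq1/q$. Let $\mu^h$ be a subsequential weak limit of the
laws of $\omega$ under $\mu^+_W$, as $W$ increases to $\bbZ^2$ along boxes. The
conditioning in $\mu^+_W$ involves only rods which meet $W\setminus W^\circ$. So the
DLR condition holds in every $V\subset W^\circ$, and $\mu^h$ is a Gibbs state.

By~\eqref{eq:minus}, the sites $0$ and $(1,0)$ both have colour $+$ with probability
at least $1-2/J$. Given such a colouring, the edge between them divides their segment
into two parts, of lengths $m,n\geq1$. By~\eqref{eq:gn}, the conditional probability
that this edge is not a bond is
\[
\frac{\ZD_m\ZD_n}{\ZD_{m+n}}=\frac{g_mg_n}{g_{m+n}}\leq e^{1-2J}.
\]
Hence $0$ belongs to a horizontal rod with $\mu^h$-probability at least
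$1-2/J-e^{1-2J}$, which exceeds $1/2$ for small $q$. This proves~\eqref{eq:order}.
The rotated state $\mu^v$ gives the same event probability less than $1/2$, so
$\mu^v\neq\mu^h$.

\subsection{Uniqueness at large fugacity}
In this subsection $q>0$ and $N\geq2$ are arbitrary. For a pair of configurations
$\omega,\omega'$, let $C_A$ be the set of sites connected to $A$ by bonds of
$\omega\cup\omega'$, including $A$ itself. Let $R(x,r)$ be the event that
$C_{\{x\}}$ contains a site at distance $r$ from $x$.

\begin{lem}\label{lem:swap}
Let $\omega,\omega'$ be independent samples of Gibbs states $\mu,\mu'$, and let
$A,B,F,G$ be as in Theorem~\ref{thm:main}. Then
\[
|\mu(F\cap G)-\mu'(F)\mu(G)|\leq\bbP(C_A\text{ is infinite or meets }B).
\]
In particular, $\mu=\mu'$ if all clusters of $\omega\cup\omega'$ are almost surely
finite.
\end{lem}

\begin{proof}
Fix a finite set $C\supset A$ disjoint from $B$. The event $\{C_A=C\}$ says that no
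rod of $\omega$ or $\omega'$ crosses $\partial C$, and that the bonds of
$\omega\cup\omega'$ inside $C$ connect every site of $C$ to $A$. Given the first
condition and the rods outside $C$, the restrictions $\omega|_C$ and $\omega'|_C$ are
independent with the same law $\mu_{q,N,C}$. The second condition is symmetric in
them. So exchanging the two restrictions preserves $\bbP$ on $\{C_A=C\}$. The
exchange reverses the sign of
\[
X=\bigl(\mathbf 1_F(\omega)-\mathbf 1_F(\omega')\bigr)\mathbf 1_G(\omega),
\]
and hence $\bbE[X;\,C_A=C]=0$. Sum over $C$, and note that $|X|\leq1$ and
$\bbE X=\mu(F\cap G)-\mu'(F)\mu(G)$. For the last assertion, take $B=\emptyset$ and
let $G$ be the sure event.
\end{proof}

Deleting a bond is always allowed, and it multiplies the weight~\eqref{eq:model} by
$q$, $2q$ or $4q$. So in any Gibbs state, given all the other edges, an edge fails to
be a bond with probability at least $q/(1+q)$. For two independent samples it follows
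that, for every finite set of edges $K$,
\begin{equation}\label{eq:bonds}
\bbP(K\subset\omega\cup\omega')\leq(1-s)^{|K|},
\qquad s=\Bigl(\frac q{1+q}\Bigr)^2 .
\end{equation}
If $q\geq5$, then $1-s\leq11/36$. Counting self-avoiding paths gives
$\bbP(R(x,r))\leq4\cdot3^{r-1}(11/36)^r$, which tends to $0$ as $r\to\infty$. By
Lemma~\ref{lem:swap}, any two Gibbs states coincide. The unique state is invariant
under all lattice symmetries, and the first part of Theorem~\ref{thm:main} is proved.

\subsection{Extremality and absence of translational order}
We return to small $q$ and $N\geq1/q$. The union $\omega\cup\omega'$ still fails to
percolate, now for a different reason. Its horizontal runs have mean length
$O(q^{-2})$, while vertical bonds have density $O(q^3)$.

\begin{lem}\label{lem:perc}
Let $q$ be small enough and $N\geq1/q$. Let $(\sigma,\omega)$ and $(\sigma',\omega')$
be independent samples of $\mu^+_W$ and $\mu^+_{W'}$, where $W$ and $W'$ are any two
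boxes. Then, for all $x$ and $r$,
\begin{equation}\label{eq:perc}
\bbP(R(x,r))\leq\frac{10}s\,e^{-sr/2}.
\end{equation}
\end{lem}

\begin{proof}
Take a self-avoiding path in $\omega\cup\omega'$ from $x$ to a site at distance $r$.
Each of its vertical bonds lies in a droplet of $\sigma$ or $\sigma'$ which has at
least two sites. Follow the path. Whenever it is about to use a vertical bond, choose
such a droplet and jump to the last site of the path in that droplet. This produces
distinct droplets $D_1,\dots,D_k$, with $k\geq0$, and edge-disjoint horizontal
intervals $[x_0,y_0],\dots,[x_k,y_k]$, possibly of length zero, made of bonds of
$\omega\cup\omega'$. They satisfy $x_0=x$ and $y_{i-1},x_i\in D_i$, and therefore
\[
r\leq m+\sum_{i=1}^k|\partial D_i|,\qquad\text{where } m=\sum_{i=0}^kd(x_i,y_i).
\]

Fix these data, including the colouring to which each $D_i$ belongs. Distinct
droplets of one colouring are disjoint and non-adjacent. So by~\eqref{eq:peierls} and
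independence, the prescribed droplets occur with probability at most
$\prod_i\rho^{|\partial D_i|}$. The bound~\eqref{eq:bonds} remains valid
conditionally on $\sigma$ and $\sigma'$, since deleting a bond while keeping the
colours multiplies the weight by $q$. Thus the data have probability at most
\[
(1-s)^m\prod_i\rho^{|\partial D_i|}
\leq e^{-sr/2}\,e^{-sm/2}\prod_i(2\rho)^{|\partial D_i|},
\]
where we used $1-s\leq e^{-s}$ and $e^{s/2}\leq2$.

Now sum over $y_0$, then over $D_1$ together with its colouring and $x_1$, then over
$y_1$, and so on. Each interval contributes a factor of at most $L$, and each droplet
a factor of at most $M$, where
\[
L=\sum_{j\in\bbZ}e^{-s|j|/2}\leq\frac5s=O(q^{-2}),\qquad
M=2\sum_{\ell\geq6}\ell3^\ell\,\ell^2\,(2\rho)^\ell=O(q^3).
\]
For small $q$ we have $LM\leq1/2$, and hence
$\bbP(R(x,r))\leq e^{-sr/2}L\sum_{k\geq0}(LM)^k\leq2Le^{-sr/2}$.
\end{proof}

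Let $\mu'$ be any translate of $\mu^h$, possibly $\mu^h$ itself. Like $\mu^h$, it is
a limit of measures $\mu^+_W$ along boxes. The event $R(x,r)$ depends on finitely
many edges, so~\eqref{eq:perc} holds under $\mu^h\otimes\mu'$. In particular all
clusters of $\omega\cup\omega'$ are almost surely finite, and Lemma~\ref{lem:swap}
gives $\mu'=\mu^h$. Thus $\mu^h$ is translation invariant.

If $C_A$ is infinite or meets $B$, then $R(x,d(A,B))$ occurs for some $x\in A$. Since
$s\geq q^2/4$, Lemma~\ref{lem:swap} and~\eqref{eq:perc} yield~\eqref{eq:mixing}.

Finally, suppose that $\mu^h=\alpha\nu+(1-\alpha)\nu'$, where $\nu,\nu'$ are Gibbs
states and $0<\alpha<1$. Then $\nu\otimes\nu'$ is absolutely continuous with respect
to $\mu^h\otimes\mu^h$, so all clusters are almost surely finite under
$\nu\otimes\nu'$ as well. Lemma~\ref{lem:swap} gives $\nu=\nu'$, and $\mu^h$ is
extremal. These properties pass to $\mu^v$ by rotation, which completes the proof of
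Theorem~\ref{thm:main}. \qed

\end{document}
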